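\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\newcommand\bR{\mathbf{R}}
\newcommand\bE{\mathbf{E}}
\newcommand\bP{\mathbf{P}}
\newcommand\bF{\mathbf{F}}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cL{\mathcal{L}}
\newcommand\cR{\mathcal{R}}
\newcommand\fC{\mathfrak{C}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fc{\mathfrak{c}}
\newcommand\ff{\mathfrak{f}}
\newcommand\sT{\mathsf{T}}
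\newcommand\sN{\mathsf{N}}
\newcommand\sQ{\mathsf{Q}}
\newcommand\sU{\mathsf{U}}
\newcommand\sV{\mathsf{V}}
\newcommand\sJ{\mathsf{J}}
\newcommand\pa{\mathsf{a}}
\newcommand\pb{\mathsf{b}}
\newcommand\pe{\mathsf{e}}
\newcommand\ph{\mathsf{h}}
\newcommand\pl{\mathsf{l}}
\newcommand\ps{\mathsf{s}}
\newcommand\one{\mathbf{1}}

\title{Classical Solutions of Degenerate Stochastic Integro-Differential Equations without Loss of Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve degenerate linear systems of stochastic integro-differential equations of order $\alpha\in(0,2]$ with adapted coefficients in weighted H\"older spaces of every order $\beta>\alpha$. The solution keeps the H\"older exponent of the initial value and of the It\^o-corrected drift, and its norm has moments of all orders. The jump maps need not be invertible, the diffusion matrix need not have a smooth square root, and the part of the operator that is uncorrelated with the noise needs no additional derivatives. Examples show that the conditions on the noise cannot be dropped.
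\end{abstract}

\tableofcontents

\section{Introduction}

Let $(\Omega,\cF,\bF,\bP)$, $\bF=(\cF_t)_{t\ge0}$, satisfy the usual conditions and carry independent $\bF$-Wiener processes $w^\varrho$, $\varrho\ge1$. Let $(Z^1,\pi^1)$ and $(Z^2,\pi^2)$ be sigma-finite measure spaces, let $p^1$ be an $\bF$-Poisson random measure with intensity $\pi^1(dz)dt$, and put $q^1=p^1-\pi^1(dz)dt$. Given $T>0$, $\alpha\in(0,2]$ and a stopping time $\tau\le T$, we look for an $\bR^{d_2}$-valued field on $[0,T]\times\bR^{d_1}$ such that
\begin{align}
du_t&=\big((\cL^1_t+\cL^2_t)u_t+b^i_t\partial_iu_t+c_tu_t+f_t\big)dt
+\big(\sigma^{i\varrho}_t\partial_iu_t+\upsilon^\varrho_tu_t+g^\varrho_t\big)dw^\varrho_t\notag\\
&\quad+\int_{Z^1}\big((I+\rho^1_t(z))u_{t-}(\cdot+H^1_t(z))-u_{t-}+h_t(z)\big)q^1(dt,dz),\quad \tau<t\le T,\label{eq:main}\\
u_t&=\varphi,\quad t\le\tau,\notag
\end{align}
where
\begin{gather*}
\cL^1\phi=\tfrac12\sigma^{i\varrho}\sigma^{j\varrho}\partial_{ij}\phi+\sigma^{i\varrho}\upsilon^\varrho\partial_i\phi+\cJ^1\phi,\qquad
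\cL^2\phi=\tfrac12a^{ij}\partial_{ij}\phi+B^i\partial_i\phi+\cJ^2\phi,\\
\cJ^k\phi=\int_{Z^k}\Big((I+\rho^k)\big(\phi(\cdot+H^k)-\phi\big)-\one_{(1,2]}(\alpha)H^{k;i}\partial_i\phi\Big)\pi^k(dz).
\end{gather*}
Repeated indices $i,j,\varrho$ are summed. The fields $b,\sigma^\varrho,H^k$ take values in $\bR^{d_1}$, the matrix $a$ is symmetric and non-negative, and $B^i,c,\upsilon^\varrho,\rho^k$ are $d_2\times d_2$ matrices. Coefficients and free terms are predictable and depend on $x$, and $\varphi$ is $\cF_\tau$-measurable. We take $\sigma,a,B$ to be zero if $\alpha<2$, and $b$ to be zero if $\alpha<1$. We call $\cL^2$ the uncorrelated part of the operator. Equations of this type govern unnormalized filters of jump diffusions and inverses of stochastic flows.

One route to classical solutions of degenerate equations goes through Sobolev spaces. Gerencs\'er, Gy\"ongy and Krylov \cite{GGK} treat systems without jumps in $W^m_p$. With jumps, the $L_2$ theory is due to Dareiotis \cite{Da} and to Leahy and Mikulevi\v{c}ius \cite{LMa}, and the scalar $L_p$ theory to Gy\"ongy and Wu \cite{GW}. The last paper assumes an integer number of derivatives of the coefficients, at least three for $H^k$, and lower bounds on the Jacobians of the jump maps. A second route is Schauder theory \cite{MP,DL}, which requires non-degeneracy. In that setting Tang and Ye \cite{TY} recently proved pathwise estimates with no loss of H\"older exponent, for Wiener noise on the torus.

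The third route is the method of characteristics \cite{KR,Ku81}. Leahy and Mikulevi\v{c}ius \cite{LM} extended it to \eqref{eq:main}, and theirs is the work closest to this one. To obtain a solution of class $\cC^\beta$, their Theorem 2.5 assumes, for some $\bar\beta>\beta$, that
\begin{itemize}
\item $a^{ij}=\sigma^{2;i\varrho}\sigma^{2;j\varrho}$ and $B^i=\sigma^{2;i\varrho}\upsilon^{2;\varrho}$ with $\sigma^2,\upsilon^2\in\cC^{\bar\beta+1}$;
\item $(I+\nabla H^2)^{-1}$ is bounded;
\item $H^2$ and $\rho^2$ have $\bar\beta+\alpha/2$ derivatives, or fewer derivatives and more integrability in $z$;
\item $b$, $c$ and $f$ are strictly smoother than the solution.
\end{itemize}
Their moment estimate \cite[Theorem 2.2]{LM} also requires $(I+\nabla H^1)^{-1}$ to be bounded. The first three conditions arise because $\cL^2$ is generated by a second noise, run forward in time, whose flow is then inverted.

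We remove all of these restrictions. The second noise is run backward and the observed noise forward. The central step (Lemma \ref{lem:flow}) shows that the resulting flow is bi-H\"older, with bounds that involve only the Lipschitz constants of its coefficients. This leads to a supremum estimate for systems with rough coefficients. We apply that estimate to the rescaled derivatives of a regularized solution, treating the regularization scale as one more space variable, so that a single random constant controls all scales.

Several ingredients have earlier sources. Forward and backward noises are combined in \cite{PP}. Feynman--Kac formulas with a frozen observed noise are used for rough equations in \cite{DFS,BFS}, with smoother coefficients and no jumps. Counting the intervals of a greedy partition is an idea of \cite{CLL}. Our condition on $B$ and the use of the system for the derivatives follow \cite{GGK}, the treatment of $\nabla a$ goes back to Ole\u{\i}nik \cite{OR}, and the regularization is in the spirit of \cite{BS}.

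Section 2 states the results. Section 3 proves uniqueness, then existence, and ends with the examples. Section 4 collects the auxiliary facts.

\section{Outline of main results}

Put $r(x)=\sqrt{1+|x|^2}$. Vectors, matrices and sequences indexed by $\varrho$ carry the Euclidean norm. We write $|\phi|_0$ for the supremum norm and $[\phi]_s$, $s\in(0,1]$, for the H\"older seminorm. If $s=n+s'$ with an integer $n\ge0$ and $s'\in(0,1]$, then $\cC^s$ is the space with norm $|\phi|_s=\sum_{i\le n}|\nabla^i\phi|_0+[\nabla^n\phi]_{s'}$. For fields of linear growth we set
\[
\langle v\rangle=|r^{-1}v|_0,\qquad
\|v\|_s=\begin{cases}\langle v\rangle+[v]_1,&0\le s\le1,\\ \langle v\rangle+|\nabla v|_{s-1},&s>1.\end{cases}
\]
The letter $N$ denotes constants that may change from line to line. Bounds on coefficients hold for all $(\omega,t,z)$, and these arguments are usually omitted.

Let $\fC$ be the class of adapted fields $u$ such that, for some $\beta'>\alpha$ and some finite random $\lambda$, the path of $r^{-\lambda}u$ is almost surely in $D([0,T];\cC^{\beta'})$. A field $u\in\fC$ is a solution if, for each $x$, the equation holds almost surely for all $t$.

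Fix $\beta>\alpha$, $\kappa>0$, $\theta\ge0$ and a constant $N_0$.

\begin{assumption}\label{asm:reg}
There are predictable functions $K_k=K_k(\omega,t,z)$, $k\in\{1,2\}$, such that the following hold.
\begin{enumerate}
\item $\|H^2\|_\beta+|\rho^2|_\beta\le K_2$. If $\alpha=2$, then also
\[
|a(0)|+\|\nabla a\|_{\beta-1}+\|B\|_\beta\le N_0,\qquad |B^iy_i|^2\le N_0\,a^{ij}y_iy_j\quad\text{for all }y\in\bR^{d_1}.
\]
\item The noise coefficients satisfy
\begin{gather*}
\|\sigma\|_{\beta+\kappa}+|\upsilon|_{\beta+\kappa}+|r^{-\theta}g|_{\beta+\kappa}\le N_0,\\
\|H^1\|_{\beta+\kappa}+|\rho^1|_{\beta+\kappa}+|r^{-\theta}h|_{\beta+\kappa}\le K_1.
\end{gather*}
\item $K_k+\int_{Z^k}\big(K_k^2+\langle H^k\rangle^\alpha\big)d\pi^k\le N_0$.
\item If $\alpha\le1$, then $\int_{Z^k}\|H^k\|_\beta\,d\pi^k\le N_0$.
\end{enumerate}
\end{assumption}

Where $K_1\le1/2$, the map $\tilde H(x)=x+H^1(x)$ is automatically invertible. Define the corrected coefficients
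\[
(b^\circ,c^\circ,f^\circ)=(b,c,f)-\sigma^{j\varrho}\partial_j(\sigma^\varrho,\upsilon^\varrho,g^\varrho)
-\int_{\{K_1\le1/2\}}\big((H^1,\rho^1,h)-(H^1,\rho^1,h)\circ\tilde H^{-1}\big)d\pi^1 .
\]
The integrand is locally bounded by $NK_1\langle H^1\rangle^{\alpha\wedge1}$, so the integral converges.

\begin{assumption}\label{asm:drift}
$\|b^\circ\|_\beta+|c^\circ|_\beta+|r^{-\theta}f^\circ|_\beta\le N_0$.
\end{assumption}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{asm:reg} and \ref{asm:drift} hold, and let $r^{-\theta}\varphi\in\cC^\beta$ almost surely. Then \eqref{eq:main} has a unique solution $u$ in $\fC$. For all $\epsilon>0$ and $p\ge1$,
\begin{equation}\label{eq:est}
\bE\Big[\sup_{t\le T}|r^{-\theta-\epsilon}u_t|_\beta^p\,\Big|\,\cF_\tau\Big]\le N\big(1+|r^{-\theta}\varphi|_\beta^p\big),
\end{equation}
where $N=N(d_1,d_2,\alpha,\beta,\kappa,\theta,\epsilon,p,N_0,T)$. Moreover, $r^{-\theta-\epsilon}u\in D([0,T];\cC^{\beta'})$ almost surely for every $\beta'<\beta$.
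\end{theorem}

Right continuity in $\cC^\beta$ itself fails already for $\partial_tu=\partial_1u$. Assumption \ref{asm:drift} does not involve $\cL^2$, and it follows from conditions on the individual coefficients.

\begin{corollary}\label{cor:main}
The conclusions of Theorem \ref{thm:main} hold if $r^{-\theta}\varphi\in\cC^\beta$, Assumption \ref{asm:reg} holds with $\kappa=\alpha/2$, and
\begin{equation}\label{eq:plain}
\|b\|_\beta+|c|_\beta+|r^{-\theta}f|_\beta+|\sigma|_0+|H^1|_0+\int_{Z^1}|H^1|_0^\alpha\,d\pi^1\le N_0 .
\end{equation}
\end{corollary}

\begin{proposition}\label{prop:sharp}
Let $\alpha\in(0,2]$ and $\beta>\alpha$.
\begin{enumerate}
\item Theorem \ref{thm:main} is false with $\kappa=0$, and \eqref{eq:est} is false with $\epsilon=0$.
\item For every $\kappa\in(0,\alpha/2)$ there is an equation with smooth $\varphi$ that satisfies Assumption \ref{asm:reg} and \eqref{eq:plain} and has no solution in $\fC$ with values in $\cC^\beta_{loc}$. Thus Assumption \ref{asm:drift} cannot be replaced by \eqref{eq:plain}, and the number $\alpha/2$ in Corollary \ref{cor:main} is optimal.
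\item For $\alpha=1$, Theorem \ref{thm:main} is false without Assumption \ref{asm:reg}(4).
\end{enumerate}
\end{proposition}

\begin{remark}
The equation in \cite{LM} has further jumps on sets $E^k$ and $V^1$. Those on $E^k$ have integrable coefficients and are included in \eqref{eq:main} after a change of $b,c,f$. The set $V^1$ has finite measure and carries coefficients of arbitrary polynomial growth. It can be added by restarting at its atoms, as in \cite[Section 3.5]{LM}. Existence, uniqueness and pathwise $\cC^\beta$ regularity persist, while moments may be lost.

For $\alpha>1$, the hypotheses of \cite[Theorem 2.5]{LM} imply ours, with $\beta$ equal to the regularity of the solution there; Assumption \ref{asm:drift} is checked in their proof. For $\alpha\le1$ we need in addition Assumption \ref{asm:reg}(4), which controls the drift contained in an uncompensated integral. It is not listed in the arXiv version of \cite{LM}, but Proposition \ref{prop:sharp}(3) shows that some such condition is needed.
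\end{remark}

\section{Proof of main theorems}

We extend the coefficients by zero after $T$. Shifting time, we take $\tau=0$. Conditioning on events in $\cF_0$, we may assume that $|r^{-\theta}\varphi|_\beta$ is bounded and prove \eqref{eq:est} with the ordinary expectation and with this bound on the right.

Section \ref{s:canon} rewrites the equation, states a supremum estimate and deduces uniqueness. The estimate is proved in Sections \ref{s:flow}--\ref{s:general}. Existence follows in Sections \ref{s:jets} and \ref{s:limit}.

\subsection{Canonical form and proof of uniqueness}\label{s:canon}

A \emph{pair} $\pa=(v,\mu)$ consists of a vector field and a matrix field. Put $\|\pa\|_s=\|v\|_s+|\mu|_s$ and
\[
\sT[\pa]\phi=(I+\mu)\phi(\cdot+v),\quad \sN[\pa]\phi=v^i\partial_i\phi+\mu\phi,\quad
\sQ[\pa]\phi=\tfrac12v^iv^j\partial_{ij}\phi+\mu v^i\partial_i\phi .
\]
On smooth functions,
\begin{equation}\label{eq:alg}
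\sT[t\pa]=1+t\sN[\pa]+t^2\sQ[\pa]+O(t^3),\qquad
\sN[\pa]^2=2\sQ[\pa]+\sN[(v^i\partial_iv,\,v^i\partial_i\mu+\mu^2)].
\end{equation}
If $\tilde v=\mathrm{id}+v$ and $I+\mu$ are invertible, then $\sT[\pa]^{-1}=\sT[\pa^*]$, where
\begin{equation}\label{eq:star}
\pa^*=\big(-v\circ\tilde v^{-1},\ (I+\mu\circ\tilde v^{-1})^{-1}-I\big).
\end{equation}
Let $S=S(\omega,t)\subset Z^1$ be a predictable set. Take predictable pairs $\ps^\varrho=(\sigma^\varrho,\upsilon^\varrho)$ and $\pb=(\fb,\fc)$, together with $\pe=(F,m)$ on $S$, $\pl$ on $S^c$, and $\ph=(H,\rho)$ on $Z^2$. The \emph{canonical system} is
\begin{align}
du&=\sum_\varrho\big(\sN[\ps^\varrho]^2-\sQ[\ps^\varrho]\big)u\,dt+\sN[\ps^\varrho]u\,dw^\varrho
+\int_S\big(\sT[\pe]^{-1}-1+\sN[\pe]\big)u\,d\pi^1dt\notag\\
&\quad+\int_S\big(\sT[\pe]^{-1}-1\big)u_-\,dq^1+\int_{S^c}\big(\sT[\pl]-1\big)u_-\,dp^1
+\big(\sN[\pb]u+\cA u+\ff\big)dt,\label{eq:canon}
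\end{align}
where
\[
\cA=\tfrac12a^{ij}\partial_{ij}+B^i\partial_i+\int_{Z^2}\big(\sT[\ph]-1-\sN[\ph]\big)d\pi^2 .
\]

\begin{assumption}\label{asm:canon}
For some $\kappa\in(0,1]$, $N_1$ and predictable $K_k$ with $K_k+\int K_k^2d\pi^k\le N_1$:
\begin{enumerate}
\item $\|\ps\|_\kappa+\|\pb\|_0+\|\pl\|_0+\pi^1(S^c)+\|\sqrt a\|_1\le N_1$, $\ |B^iy_i|\le N_1|\sqrt a\,y|$, and $\|\ph\|_0\le K_2$.
\item $m=m_0+m_1$, where $\|F\|_1+|m_0|_\kappa+|m_1|_0\le K_1$ and $\int_S|m_1|_0\,d\pi^1\le N_1$.
\item $\|F\|_1\le1/6$ and $|(I+m)^{-1}|_0+|(I+m_0)^{-1}|_0\le N_1$.
\item If $\alpha<2$, then $\sigma=0$ and $a=0$. If $\alpha<1$, then $\int_S\|F\|_1d\pi^1+\int\|H\|_1d\pi^2\le N_1$ and $\fb=\int H\,d\pi^2-\int_SF\,d\pi^1$.
\item All coefficients and $\ff$ are continuous in $x$. For some $\beta>\alpha$, the quantities $\|\ps\|_\beta$, $\|\pe\|_\beta$, $\int_S(\|\pe\|_\beta^2+\langle F\rangle^\alpha)d\pi^1$ and $\int\langle H\rangle^\alpha d\pi^2$ are bounded.
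\end{enumerate}
\end{assumption}

When $\alpha<1$, the gradient terms in \eqref{eq:canon} cancel by (4), and we omit them throughout. By \eqref{eq:star}, $|\pe+\pe^*|\le Nr\|\pe\|_\beta(\|\pe\|_\beta+\langle F\rangle^{\alpha\wedge1})$. Taylor's formula therefore gives, for $u\in\fC$,
\begin{equation}\label{eq:dom}
\begin{aligned}
|(\sT[\ph]-1-\sN[\ph])u|&\le C\big(\langle H\rangle^\alpha+\|\ph\|_0^2\big),\\
|(\sT[\pe]^{-1}-1+\sN[\pe])u|+|(\sT[\pe]^{-1}-1)u|^2&\le C\big(\langle F\rangle^\alpha+\|\pe\|_\beta^2\big).
\end{aligned}
\end{equation}
Here $C$ grows polynomially in $x$ and is controlled by the weighted $\cC^{\beta'}$ norm of $u$. In particular all terms in \eqref{eq:canon} are defined.

\begin{proposition}\label{prop:sup}
Let Assumption \ref{asm:canon} hold and let $u\in\fC$ solve \eqref{eq:canon}. For all $\lambda\ge0$, $\epsilon>0$ and $p\ge1$ there is a random variable $W$ such that
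\[
\sup_{t\le T}|r^{-\lambda-\epsilon}u_t|_0\le W\Big(|r^{-\lambda}u_0|_0+\int_0^T|r^{-\lambda}\ff_t|_0\,dt\Big),\qquad \bE W^p\le N .
\]
The constant depends only on the dimensions, $\kappa,N_1,T,\lambda,\epsilon$ and $p$. It does not depend on the bounds in Assumption \ref{asm:canon}(5).
\end{proposition}

To put \eqref{eq:main} in this form, we pass to the unknown $(u,1)$ and the augmented matrices
\[
\hat\upsilon=\begin{pmatrix}\upsilon&g\\0&0\end{pmatrix},\qquad
\hat\rho^1=\begin{pmatrix}\rho^1&h\\0&0\end{pmatrix},\qquad
\hat c=\begin{pmatrix}c&f\\0&0\end{pmatrix}.
\]
The matrices $B^i,\rho^2$ are augmented by zeros. \emph{In every norm of an augmented matrix, the last column is first multiplied by $r^{-\theta}$.} Let $S=\{K_1\le\eta\}$, where $\eta\le1/2$ is a small constant depending only on the dimensions, $\beta,\kappa$ and $\theta$. Put
\begin{gather*}
\ps=(\sigma,\hat\upsilon),\qquad\pl=(H^1,\hat\rho^1)\text{ on }Z^1,\qquad\pe=\pl^*\text{ on }S,\qquad\ph=(H^2,\rho^2),\\
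\pb=\Big(b+\one_{(0,1]}(\alpha)\sum_k\int H^kd\pi^k-\sigma^{j\varrho}\partial_j\sigma^\varrho,\ \hat c-\sigma^{j\varrho}\partial_j\hat\upsilon^\varrho-\hat\upsilon^\varrho\hat\upsilon^\varrho\Big)
-\int_S(\pl+\pe)d\pi^1-\int_{S^c}\pl\,d\pi^1 .
\end{gather*}

\begin{lemma}\label{lem:reduce}
A field $u\in\fC$ solves \eqref{eq:main} if and only if $(u,1)$ solves \eqref{eq:canon} with these pairs, $\ff=0$ and initial value $(\varphi,1)$. Moreover,
\begin{equation}\label{eq:pairs}
\|\pb\|_\beta\le N,\qquad\|\pe\|_{\beta+\kappa}\le NK_1,\qquad\langle F\rangle\le N\langle H^1\rangle,\qquad\|F\|_1\le N\|H^1\|_1,
\end{equation}
where only the first constant depends on $\eta$, and Assumption \ref{asm:canon}(4) holds.
\end{lemma}

\begin{proof}
We have $\cJ^1=\int(\sT[\pl]-1-\sN[\pl])d\pi^1+\one_{(0,1]}(\alpha)\int H^{1;i}d\pi^1\,\partial_i$, and likewise for $\cJ^2$. The equivalence and the formula for $\fb$ when $\alpha<1$ now follow from \eqref{eq:alg}. The last three bounds follow from \eqref{eq:star} and Lemma \ref{lem:inverse}.

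On $S$, the pair $\pl+\pe$ differs from $\pl-\pl\circ\tilde H^{-1}$ by a matrix field of $\cC^\beta$ norm at most $NK_1^2$. Also $\pi^1(S^c)\le N_0\eta^{-2}$. Hence $\pb$ differs from the augmented pair formed by $b^\circ,c^\circ,f^\circ$ by a pair of bounded norm $\|\cdot\|_\beta$.
\end{proof}

\begin{proof}[Proof of uniqueness for Theorem \ref{thm:main}]
The difference of two solutions solves \eqref{eq:canon} with zero data and with the last rows and columns of the matrices deleted. For small $\eta$, Assumption \ref{asm:canon} holds with $m_1=0$ and exponent $\beta\wedge1$, by Lemmas \ref{lem:reduce} and \ref{lem:root}. Proposition \ref{prop:sup} shows that the difference vanishes.
\end{proof}

\subsection{A flow with forward and backward noise}\label{s:flow}

In this subsection and the next, $\nu=\pi^2(Z^2)$ is finite. \emph{No constant $N$ depends on $\nu$.} Let $\hat p$ be a Poisson random measure with intensity $\pi^2(dz)dt$ on a second space $(\hat\Omega,\hat\bP)$. We put $\bar\bP=\bP\otimes\hat\bP$ and use the augmented product filtration.

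\begin{lemma}\label{lem:flow}
Let $b,\sigma,F,H$ be $\bF$-predictable vector fields that vanish outside the unit ball $\mathbb B$. Suppose that $[b]_1+[\sigma]_1\le N_1$, $[F]_1\le K_1\wedge\frac12$ and $[H]_1\le K_2\wedge\frac12$, with $K_k$ as in Assumption \ref{asm:canon}. Let $X_t$ be the flow of homeomorphisms generated by
\begin{equation}\label{eq:X}
\begin{aligned}
dX&=b(X)dt-\sigma^\varrho(X)dw^\varrho+\int F(X_-)dq^1\\
&\quad+\int H(X)d\pi^2dt+\int\big((\mathrm{id}+H)^{-1}(X_-)-X_-\big)d\hat p .
\end{aligned}
\end{equation}
Then $\bar\bP(\Lambda>L)\le N/L$ for all $L>0$, where $N=N(d_1,N_1,T)$ and
\[
\Lambda=\sup_{s,t\le T}\ \sup_{x\ne y\in\mathbb B}\frac{|X_t(x)-X_t(y)|}{|X_s(x)-X_s(y)|^{1/2}} .
\]
\end{lemma}

\begin{proof}
The flow is obtained by interlacing an $\cF$-measurable flow as in Lemma \ref{lem:kunita} with finitely many bi-Lipschitz maps. It preserves $\mathbb B$. By that lemma, $X_t$ and $X_t^{-1}$ are H\"older continuous of every order less than one, uniformly in $t$. So $\Lambda<\infty$ almost surely. We show that a large bound on $\Lambda$ improves itself.

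Fix $L=e^j$ and $\delta=e^{-n}$ with integers $j,n\ge0$, and put $\Sigma=L/\delta$. Let
\[
\ell(x,y)=\tfrac12\log(\delta^2+|x-y|^2),\qquad
v^\sharp(x,y)=\frac{(x-y)\cdot(v(x)-v(y))}{\delta^2+|x-y|^2}.
\]
Then $|v^\sharp|_0\le[v]_1$ and $[v^\sharp]_1\le N[v]_1/\delta$. If $[v]_1\le1/2$, then
\[
|\ell(x+v(x),y+v(y))-\ell(x,y)-v^\sharp(x,y)|\le N[v]_1^2 .
\]
Write $\mathbf X_t=(X_t(x),X_t(y))$. We apply It\^o's formula, expanding at each atom of $\hat p$ around the position \emph{after} the jump. This gives
\begin{equation}\label{eq:logdist}
|\ell(\mathbf X_t)-\ell(\mathbf X_0)-A_t+\hat A_t|\le V:=N\Big(T+\int_0^T\!\!\int K_1^2\,dp^1+\int_0^T\!\!\int K_2^2\,d\hat p\Big),
\end{equation}
where
\[
A_t=-\int_0^t\sigma^{\varrho\sharp}(\mathbf X_s)dw^\varrho_s+\int_0^t\!\!\int F^\sharp(\mathbf X_{s-})dq^1,\qquad
\hat A_t=\int_0^t\!\!\int H^\sharp(\mathbf X_s)(d\hat p-d\pi^2ds).
\]
All exponential moments of $V$ are bounded, so $\bar\bP(V>\frac1{12}\log\Sigma)\le N/\Sigma$.

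For fixed \emph{initial} points, $A$ is a martingale with bounded jumps and bounded predictable variation. Thus $\bar\bE\exp(q\sup_t|A_t|)\le N(q)$ for every $q$. Stop $A$ when $[X_t]_{1/2}$, taken on $\mathbb B$, first exceeds $L$. This changes nothing on $\{\Lambda\le L\}$. By the Burkholder--Davis--Gundy inequality, the stopped field satisfies
\[
\big\|\sup_t|A_t(x,y)-A_t(x',y')|\big\|_{L^q}\le N(q)\,\Sigma\,|(x,y)-(x',y')|^{1/2},\qquad q\ge2.
\]
Lemma \ref{lem:net} and a union bound over its net show that the continuous version is bounded by $1+\frac1{12}\log\Sigma$ outside an event of probability $N/\Sigma$. On $\{\Lambda\le L\}$, \eqref{eq:logdist} holds for all $x,y$ at once, by continuity.

For fixed $\omega$ and fixed \emph{terminal} points $\mathbf X_T$, the position $\mathbf X_s$ depends only on the atoms of $\hat p$ in $(s,T]$. The coefficients do not depend on $\hat p$. So $\hat A_T-\hat A_t$ is the integral of a predictable function against the time-reversed compensated measure, and it satisfies the same exponential bounds. Choose a $\Sigma^{-2}$-net in $\mathbb B$ with at most $N\Sigma^{2d_1}$ points. Outside an event of probability $N/\Sigma$, we have $\sup_t|\hat A_T-\hat A_t|\le\frac1{12}\log\Sigma$ for all pairs of trajectories ending in the net.

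On $\{\Lambda\le L\}$, every trajectory stays within $L\Sigma^{-1}=\delta$ of one that ends in the net. Replacing two trajectories in this way changes $\ell$ by at most $1$. Hence there is an event $\mathcal E_{j,n}$ of probability at most $Ne^{-j-n}$ such that
\[
|\ell(\mathbf X_t)-\ell(\mathbf X_s)|\le\tfrac12\log\Sigma+4\quad\text{for all }s,t,x,y\quad\text{on }\{\Lambda\le e^j\}\setminus\mathcal E_{j,n}.
\]
Given $D=|X_s(x)-X_s(y)|\in(0,2]$, choose $n$ with $D/3\le\delta\le D$. The last estimate gives $|X_t(x)-X_t(y)|\le e^5(LD)^{1/2}$.

Let $j_0\ge12$. Outside $\bigcup_{j\ge j_0}\bigcup_n\mathcal E_{j,n}$, the bound $\Lambda\le e^j$ therefore implies $\Lambda\le e^{5+j/2}\le e^{j-1}$ for every $j\ge j_0$. Since $\Lambda$ is finite, $\Lambda\le e^{j_0}$ there. The excluded event has probability at most $Ne^{-j_0}$.
\end{proof}

\subsection{The case of finitely many uncorrelated jumps}\label{s:finite}

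Let Assumption \ref{asm:canon} hold with $a=0$ and $\nu<\infty$, and put $(\bar H,\bar\rho)=\int\ph\,d\pi^2$. Consider
\begin{align*}
d\xi&=(\bar H-\fb)dt-\sigma^\varrho dw^\varrho+\int_SF\,dq^1,&\xi_0&=y,\\
d\Xi&=\Xi_-\Big((\bar\rho-\fc)dt-\upsilon^\varrho dw^\varrho+\int_Sm\,dq^1\Big),&\Xi_0&=I,\\
d\Theta&=\Theta_-\Big(-\upsilon^\varrho dw^\varrho+\int_Sm_0\,dq^1\Big),&\Theta_0&=I,
\end{align*}
with all coefficients evaluated at $\xi_-$. By Lemma \ref{lem:kunita}, $\xi$ is a flow of homeomorphisms. The matrices $\Theta$ and $\Theta^{-1}$ solve linear equations with H\"older continuous coefficients, so Kolmogorov's theorem gives versions continuous in $y$. The product $\Pi=\Xi\Theta^{-1}$ solves the pathwise equation
\begin{equation}\label{eq:Pi}
d\Pi=\Pi_-\Theta_-\Big(\Big(\bar\rho-\fc-\int_Sm_1d\pi^1\Big)dt+\int_Sm_1(I+m_0)^{-1}dp^1\Big)\Theta_-^{-1}.
\end{equation}
Hence $\Xi$ is also invertible and continuous in $y$.

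Put $\sU_t\phi=\Xi_t\,\phi(\xi_t)$. Let $s_i$ be the times of the atoms of $p^1$ in $S^c$ and of the atoms of $\hat p$. Let $\sT_i$ be the corresponding operator $\sT[\pl]$ or $\sT[\ph]$. With later factors on the left, define
\[
\sV_{s,t}=\sU_t^{-1}\Big(\prod_{s<s_i\le t}\sU_{s_i}\sT_i\sU_{s_i}^{-1}\Big)\sU_s,\qquad
\sV_{s,t}\phi(x)=M_{s,t}(x)\,\phi(Y_{s,t}(x)).
\]
No $\sT_i$ is inverted here. We call $Y_s=Y_{s,t}(x)$, $s\le t$, a \emph{characteristic}. Between consecutive times $s_i$ it equals $\xi_s(y)$ for some $y$. On such an interval put $\Gamma_{s,s'}=\Theta_{s'}(y)^{-1}\Theta_s(y)$. Extend $\Gamma$ along the characteristic by $\Gamma_{s,s''}=\Gamma_{s',s''}\Gamma_{s,s'}$, with no jump at the times $s_i$.

\begin{lemma}\label{lem:partition}
Let $p\ge1$ and $\epsilon>0$. For every sufficiently large $L$ there is a constant $N$ with the following property. For each $R\ge1$ there are random times $0=\tau_0\le\tau_1\le\cdots$ such that
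\begin{enumerate}
\item $n_R=\#\{i:\tau_i\le T\}$ satisfies $\bar\bE e^{pLn_R}\le NR^\epsilon$;
\item almost surely, along every characteristic with $\sup_s|Y_s|<R$, we have $|\Gamma_{s,s'}^{\pm1}|\le e^L$ whenever $s\le s'$ lie in the same interval $[\tau_i,\tau_{i+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat $R\ge R_0(L)$. Call an atom \emph{large} if it is an atom of $p^1$ in $S^c$ or an atom of $\hat p$ with $K_2>1/6$. Large atoms occur at rate at most $N$. Let $\psi(x)=1\wedge(2-|x|/R)_+$, so that $[\psi v]_1\le3\|v\|_1$. Given $\tau_i$, let $X$ be the flow \eqref{eq:X}, started at $\tau_i$, of the fields
\[
\psi\Big(\int_{\{K_2>1/6\}}H\,d\pi^2-\fb\Big),\qquad\psi\sigma,\qquad\psi F\one_S,\qquad\psi H\one_{\{K_2\le1/6\}} .
\]
Let $\tilde\Theta$ solve the equation for $\Theta$ along $X$, with $\tilde\Theta_{\tau_i}=I$. Define $\tau_{i+1}$ as the earliest of $\tau_i+1$, the next large atom, and the first time at which $\sup_{|y|\le R}|\tilde\Theta^{\pm1}(y)|$ exceeds $e^{L/2}$.

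A characteristic as in (2) coincides on $[\tau_i,\tau_{i+1})$ with $X_s(y)$, $y=Y_{\tau_i}$, and there $\Gamma_{s,s'}=\tilde\Theta_{s'}(y)^{-1}\tilde\Theta_s(y)$. Indeed, both paths satisfy $Y_{s-}=Y_s+H(Y_s)$ at atoms of $\hat p$. Between atoms we use pathwise uniqueness for rational starting data, and then continuity. This proves (2).

We claim that, with $\Delta=2pLT/(\epsilon\log R)$,
\begin{equation}\label{eq:gap}
\bar\bP\big(\tau_{i+1}-\tau_i<\Delta\,\big|\,\text{the past up to }\tau_i\big)\le\tfrac14e^{-pL}.
\end{equation}
All probabilities in its proof are conditional, and we may assume $\Delta\le1$. A large atom occurs in $(\tau_i,\tau_i+\Delta]$ with probability at most $N\Delta$.

By the strong Markov property, the part of $\hat p$ after $\tau_i$ is independent of $\cF$ and of its own past. So Lemma \ref{lem:flow} applies on $[\tau_i,\tau_i+1]$, after dilation by $2R$. Outside an event of probability $N/R$ it gives
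\[
|X_s(Ry)-X_s(Ry')|\le R^2|y-y'|^{1/2},\qquad y,y'\in\mathbb B .
\]
Stop $\tilde\Theta$ when this first fails. By the Burkholder--Davis--Gundy and Gronwall inequalities, the stopped fields $\tilde\Theta^{\pm1}(R\,\cdot)$ satisfy the hypothesis of Lemma \ref{lem:net} with $\Sigma=R^2$ and exponent $\kappa/2$. Thus, outside an event of probability $N/R$, every value of $\tilde\Theta^{\pm1}$ on the ball of radius $R$ is within $1$ of a value on a fixed set of at most $NR^{C_0}$ points. Here $C_0=C_0(d_1,\kappa)$.

Let $q\ge2$, and let $C_s$ be the sum of $K_1\one_{\{K_1>1/q\}}$ over the atoms of $p^1$ in $(\tau_i,s]$. There is $N_*$, independent of $q$, such that
\[
|\tilde\Theta_s^{\pm1}(y)|^q\exp\big(-N_*q\,[\,q(s-\tau_i)+C_s\,]\big)
\]
is a supermartingale. To see this, apply It\^o's formula. The continuous terms and the jumps with $K_1\le1/q$ contribute a relative drift of at most $Nq^2$. Any other jump multiplies $|\tilde\Theta^{\pm1}|^q$ by at most $e^{NqK_1}$. The compensator of these jumps contributes at most $Nq\int K_1\one_{\{K_1>1/q\}}d\pi^1\le Nq^2$.

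Take $q=4(C_0+1)L^{-1}\log R$, so that $e^{-qL/4}=R^{-C_0-1}$. The maximal inequality and a union bound give, outside an event of probability $N/R$,
\[
\sup_{s\le\tau_i+\Delta}\ \sup_{|y|\le R}|\tilde\Theta^{\pm1}_s(y)|\le1+\sqrt{d_2}\,\exp\big(L/4+N_*(q\Delta+C_{\tau_i+\Delta})\big).
\]
For $\vartheta>0$ and $K_1>1/q$ we have $e^{\vartheta K_1}-1\le N(\vartheta)qK_1^2$. Hence $\bar\bE\exp(\vartheta C_{\tau_i+\Delta})\le e^{N(\vartheta)q\Delta}$, and the choice $\vartheta=16pN_*$ yields
\[
\bar\bP\big(N_*(q\Delta+C_{\tau_i+\Delta})>L/8\big)\le\exp\big(-2pL+N(p)\,q\Delta\big).
\]
The product $q\Delta=8(C_0+1)pT/\epsilon$ depends on neither $L$ nor $R$. Taking first $L$ and then $R_0$ large, we obtain \eqref{eq:gap}.

Put $\gamma=2pL/\Delta$. By \eqref{eq:gap}, the conditional expectation of $e^{-\gamma(\tau_{i+1}-\tau_i)}$ is at most $\frac14e^{-pL}+e^{-2pL}\le\frac12e^{-pL}$. Therefore $\bar\bP(\tau_i\le T)\le e^{\gamma T}2^{-i}e^{-pLi}$. Since $e^{\gamma T}=R^\epsilon$, summation gives (1).
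\end{proof}

\begin{lemma}\label{lem:moment}
For all $\lambda\ge0$, $\epsilon>0$ and $p\ge1$ there is a random variable $W$ on $\Omega$ with $\bE W^p\le N$ such that, almost surely for all $t$ and $x$,
\[
\hat\bE\sup_{s\le t}|M_{s,t}(x)|\,r^\lambda(Y_{s,t}(x))\le W\,r^{\lambda+\epsilon}(x).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:partition} with $8p$ and $\epsilon/2$. Fix $\omega,t,x$, and let $s$ decrease from $t$ to $0$. We use the filtration generated by the atoms of $\hat p$ in $[s,t]$. Put $\zeta_0=t$. Given $\zeta_j$, set $D_s=\Gamma_{s-,\zeta_j-}$ until $|D_s|\vee|D_s^{-1}|$ first reaches or passes $2e^L$. Call that time $\zeta_{j+1}$ and reset $D$ to $I$. If $\sup_s|Y_s|<R$, each interval $[\zeta_{j+1},\zeta_j)$ contains some $\tau_i$, so there are at most $n_R$ resets.

Let $P_s=M_{s-,t}(x)D_s^{-1}$, so that $|P_t|\le N$. By \eqref{eq:Pi}, $P$ has finite variation and changes in reversed time as follows.
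\begin{itemize}
\item Between jumps its derivative is $PD(-\bar\rho+\fc+\int_Sm_1d\pi^1)D^{-1}$.
\item At an atom of $\hat p$ it is multiplied on the right by $I+D\rho(Y_s)D^{-1}$. This factor is predictable in reversed time.
\item At an atom of $p^1$ it is multiplied by $I+D\mu D^{-1}$, where $\mu=-(I+m)^{-1}m_1$ on $S$ and $|\mu|\le N_1$ on $S^c$.
\item At a reset it is multiplied by a matrix of norm at most $2N_1e^L\le e^{2L}$.
\end{itemize}
In the compensator of $|P|^8$, the terms linear in $\rho$ cancel those containing $\bar\rho$. The remainder is at most $N(1+\int K_2^2d\pi^2)|P|^8$, where $N$ now depends on $L$.

Let $G_s$ be the sum of $|m_1|_0\one_S+\one_{S^c}$ over the atoms of $p^1$ in $[s,t)$, and let $j_s$ be the number of resets in $[s,t)$. It follows that
\[
\mathcal S_s=|P_s|^8\exp\big(-N(t-s+G_s)-16Lj_s\big)
\]
is a non-negative supermartingale in reversed time. By the maximal inequality, $\hat\bE\sup_s\mathcal S_s^{1/2}\le N$. Let $G$ be the same sum as $G_s$, taken over $[0,T]$; all its exponential moments are bounded. The Cauchy--Schwarz inequality gives
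\begin{equation}\label{eq:local}
\hat\bE\Big[\sup_s|M_{s,t}(x)|^2;\ \sup_s|Y_s|<R\Big]\le W_R^2:=Ne^{NG}\big(\hat\bE e^{8Ln_R}\big)^{1/2}.
\end{equation}
The variable $W_R$ does not depend on $t$ or $x$, and $\|W_R\|_{L^{2p}}\le NR^{\epsilon/4}$.

To remove the localization, put $\chi=r^{\lambda+\epsilon}$ and $M'_s=\chi(Y_s)/\chi(x)$. By It\^o's formula, $M'$ is the multiplier $M$ of a scalar system with the same vector fields. Its Wiener coefficient is $\sigma^{i\varrho}\partial_i\log\chi$, and its coefficient for a jump $v$ is $\chi(\cdot+v)/\chi-1$. Its coefficient $\fc$ is bounded, because $|\nabla^i\chi|\le N\chi r^{-i}$ and
\[
|\chi(\cdot+v)-\chi-v^i\partial_i\chi|\le N\chi\langle v\rangle^2\quad\text{if }\langle v\rangle\le N_1 .
\]
This system satisfies Assumption \ref{asm:canon}(1)--(3) with larger constants. So \eqref{eq:local} holds for $M'$ with some $W'_R$.

On the event $\{2^{j-1}\le\sup_sr(Y_s)<2^j\}$ we have $\sup_sr^\lambda(Y_s)\le2^{-(j-1)\epsilon}\chi(x)\sup_sM'_s$. The lemma follows with $W=\sum_{j\ge1}2^{-(j-1)\epsilon}W_{2^j}W'_{2^j}$.
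\end{proof}

\begin{lemma}\label{lem:FK}
Let $u\in\fC$ solve \eqref{eq:canon}, and let $\int_0^T|r^{-\lambda}\ff_t|_0dt<\infty$ for some random $\lambda$. Then, almost surely for all $t$ and $x$,
\[
u_t(x)=\hat\bE\Big[\sV_{0,t}u_0(x)+\int_0^t\sV_{s,t}\ff_s(x)\,ds\Big].
\]
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:IW} and the product rule to $\sU_tu_t(y)=\Xi_tu_t(\xi_t)$. The hypotheses follow from Assumption \ref{asm:canon}(4),(5) and \eqref{eq:dom}. For the summability condition, note that at an atom in $S$ the local $\cC^{\alpha\wedge1}$ norm of the jump of $u$ is at most $C(\|\pe\|_\beta+\langle F\rangle^{(\alpha-1)_+})$, while $|\Delta\xi|\le C\langle F\rangle$.

The stochastic integrals cancel, since $\sU$ jumps by the factor $\sT[\pe]$ and has Wiener coefficient $-\sU\sN[\ps^\varrho]$. The associated drifts of $\sU$, of $u$ and of their covariation add up to
\[
\sQ+(\sN^2-\sQ)-\sN^2=0,\qquad
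(\sT-1-\sN)+(\sT^{-1}-1+\sN)+(\sT-1)(\sT^{-1}-1)=0,
\]
for $\ps^\varrho$ and $\pe$ respectively. What remains is
\begin{equation}\label{eq:conj}
d(\sU u)=\sU\Big(\int(\sT[\ph]-1)u\,d\pi^2+\ff\Big)dt+\int_{S^c}\sU(\sT[\pl]-1)u_-\,dp^1 .
\end{equation}
By continuity this holds for all $y$ simultaneously. Let $\sV^0$ be defined as $\sV$ without the atoms of $\hat p$. Variation of constants in \eqref{eq:conj} gives
\[
u_t=e^{-\nu t}\sV^0_{0,t}u_0+\int_0^te^{-\nu(t-s)}\sV^0_{s,t}\Big(\int\sT[\ph_s]u_s\,d\pi^2+\ff_s\Big)ds .
\]
Iterating $n$ times gives the asserted formula stopped at the $n$-th atom of $\hat p$ before $t$. We let $n\to\infty$, using Lemma \ref{lem:moment} for domination.
\end{proof}

\subsection{General uncorrelated part (Proof of Proposition \ref{prop:sup})}\label{s:general}

\begin{proof}
Choose sets $Z^2_n\uparrow Z^2$ of finite measure and restrict $\pi^2$ to $Z^2_n$. If $\alpha<1$, also subtract $\int_{Z^2\setminus Z^2_n}H\,d\pi^2$ from $\fb$. This preserves Assumption \ref{asm:canon}(4) and the bound on $\pb$.

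If $\alpha=2$, put $\varsigma_n=\sqrt a+n^{-1}I$ and let $\pa^j=(\varsigma_ne_j,\,B^i(\varsigma_n^{-1})^{ij})$, $1\le j\le d_1$, where $e_j$ is the standard basis. These pairs are continuous and satisfy
\[
\|\pa^j\|_0\le N,\qquad\sum_j\sQ[\pa^j]=\tfrac12(\varsigma_n^2)^{ij}\partial_{ij}+B^i\partial_i .
\]
Replace the differential part of $\cA$ by
\[
\frac{n^2}2\sum_{j,\pm}\big(\sT[\pm\pa^j/n]-1-\sN[\pm\pa^j/n]\big).
\]
This adds to $Z^2_n$ finitely many points of mass $n^2/2$, on which $K_2=N/n$.

The resulting systems are of the kind treated in Section \ref{s:finite}, with $N_1$ independent of $n$. The field $u$ solves them with free terms $\ff+\ff^n$. By \eqref{eq:alg}, \eqref{eq:dom} and dominated convergence, $\varepsilon_n=\int_0^T|r^{-\lambda'}\ff^n_t|_0dt\to0$ almost surely, for some random integer $\lambda'$. Lemmas \ref{lem:moment} and \ref{lem:FK} give
\[
|u_t|\le W_nr^{\lambda+\epsilon}\Big(|r^{-\lambda}u_0|_0+\int_0^T|r^{-\lambda}\ff_s|_0ds\Big)+W_n'\varepsilon_nr^{\lambda'+\epsilon},
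\]
where $\bE W_n^p\le N$ and the sequence $W'_n$ is tight. Along a subsequence, $W'_n\varepsilon_n\to0$ almost surely. Take $W=\liminf W_n$ along it and apply Fatou's lemma.
\end{proof}

\subsection{Estimates of derivatives}\label{s:jets}

We return to the augmented system of Lemma \ref{lem:reduce}. Decrease $\kappa$ so that $(\beta,\beta+\kappa]$ contains no integer, and fix an integer $\bar n>\beta\vee2$. A subscript $\delta\in(0,1)$ denotes the mollification of Lemma \ref{lem:moll}.

If $\alpha=2$, put $a^\delta=a_\delta+N\delta^\beta I$, with $N$ so large that $a^\delta\ge a+\delta^\beta I$. Since $|B_\delta-B|\le N\delta^\beta$, we have $|B^i_\delta y_i|\le N|\sqrt{a^\delta}y|$. The matrix $\sqrt{a^\delta}$ is smooth, and it is uniformly Lipschitz in $x$ by Lemma \ref{lem:root}. It is also uniformly Lipschitz in $\delta$, because $|\partial_\delta\sqrt{a^\delta}|\le\delta^{-\beta/2}|\partial_\delta a^\delta|\le N\delta^{\beta/2-1}$. If $\alpha<2$, put $a^\delta=0$.

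Let $\psi_n=\psi(\cdot/n)$, where $\psi$ is a smooth cutoff with values in $[0,1]$ and equal to $1$ on $\mathbb B$. Let $\cA^{\delta,n}$ be the operator $\cA$ with coefficients
\[
\psi_n^2a^\delta,\qquad\psi_n^2B_\delta,\qquad\ph^{\delta,n}=\psi_n\ph_\delta\one_{Z^2_n}.
\]
Consider \eqref{eq:canon} with $\ps_\delta,\pe_\delta,\pl_\delta,\pb_\delta,\cA^{\delta,n}$, with $\ff=0$, and with initial value $(\varphi_\delta,1)$. Note that we mollify $\pe$ and $\pb$, rather than the coefficients of \eqref{eq:main}. We regard all these smooth systems as having order $2$.

\begin{lemma}\label{lem:smooth}
This system has a solution $(u^{\delta,n},1)$ that is smooth in $(x,\delta)$. Each of its derivatives is c\`adl\`ag in a polynomially weighted supremum norm, locally uniformly in $\delta$.
\end{lemma}

\begin{proof}
Treat $\delta$, on compact subintervals, as a further coordinate in which nothing moves. By interlacing we may ignore the atoms in $S^c$, since $\sT[\pl_\delta]$ preserves smooth functions with polynomially growing derivatives.

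Let $\sU$ be defined as in Section \ref{s:finite} from $\ps_\delta,\pe_\delta,\pb_\delta$, with $\ph=0$. Without $\cA^{\delta,n}$, the system has a solution of the required kind for every such initial value $\phi$, by Lemma \ref{lem:LM}. By \eqref{eq:conj} this solution is $\sU_t^{-1}\phi$. The product rule shows that $\sU_t^{-1}v_t$ solves the full system if
\[
\partial_tv_t=\sU_t\cA^{\delta,n}_t\sU_t^{-1}v_t .
\]
For fixed $\omega$ this operator has the form $\sum_j\sQ[\tilde\pa^j]+\sN[\tilde\pb]+\int_{Z^2_n}(\sT[\tilde\ph]-1)d\pi^2$. Its pairs are smooth and compactly supported in $x$, uniformly in $t$ and $z$. This is the Kolmogorov system of a jump diffusion with smooth coefficients and finite jump rate. The classical Feynman--Kac formula, differentiated under the expectation, gives a smooth solution. It equals $v_0$ outside a compact set, and it is adapted because it depends measurably on the coefficients up to time $t$.
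\end{proof}

\begin{lemma}\label{lem:jets}
For all $\epsilon>0$ and $p\ge1$ there are random variables $W_n$ with $\bE W_n^p\le N$ such that, for all $t,x,\delta$,
\[
\sum_{i\le\bar n}\delta^{(i-\beta)_+}|\nabla^iu^{\delta,n}_t|+\delta^{1-\beta}|\partial_\delta u^{\delta,n}_t|\le W_n\big(1+|r^{-\theta}\varphi|_\beta\big)r^{\theta+\epsilon}.
\]
The constant $N$ does not depend on $n$.
\end{lemma}

\begin{proof}
For a function $\phi(x,\delta)$ and a constant $\phi^0$, define
\[
\sJ(\phi,\phi^0)=\Big(\big(r^{-\theta}\delta^{(i-\beta)_+}\nabla^i\phi\big)_{0\le i\le\bar n},\ r^{-\theta}\delta^{1-\beta}\partial_\delta\phi,\ \phi^0\Big).
\]
We show that $J=\sJ(u^{\delta,n},1)$ solves a canonical system that satisfies Assumption \ref{asm:canon} in the variables $(x,\delta)$, with uniform $\kappa$ and $N_1$.

\emph{Step 1: composition operators.} Put $\beta_1=\beta\vee1$. The \emph{normalized derivatives} of an augmented pair $\pa=(v,\mu)$ depending on $(x,\delta)$ are
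\[
v/r,\quad\delta^{(i-\beta_1)_+}\nabla^iv\ \ (1\le i\le\bar n),\quad\delta^{1-\beta_1}\partial_\delta v,\quad
\delta^{(i-\beta)_+}\nabla^i\mu\ \ (0\le i\le\bar n),\quad\delta^{1-\beta}\partial_\delta\mu,
\]
with last columns multiplied by $r^{-\theta}$. By Lemma \ref{lem:moll}, those of a mollified pair are bounded by $N$ times the norm $\|\cdot\|_\beta$ of the original pair. Multiplication by $\psi_n$ preserves this bound.

In the next two displays $\mu$ stands for its upper left block. The tensor $\nabla^i[(I+\mu)\phi(\cdot+v)]$ is a sum of contractions of
\[
\nabla^{i_0}(I+\mu)\ (\nabla^j\phi)(\cdot+v)\ \prod_{l=1}^j\nabla^{i_l}(\mathrm{id}+v),\qquad i_0+\dots+i_j=i,\quad i_1,\dots,i_j\ge1,
\]
and
\[
\partial_\delta[(I+\mu)\phi(\cdot+v)]=\partial_\delta\mu\;\phi(\cdot+v)+(I+\mu)\big((\partial_\delta\phi)(\cdot+v)+\partial_\delta v^j(\partial_j\phi)(\cdot+v)\big).
\]
The powers of $\delta$ are compatible with these formulas, because $1-\beta=(1-\beta_1)+(1-\beta)_+$ and
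\[
(i_0-\beta)_++(j-\beta)_++\sum_{l=1}^j(i_l-\beta_1)_+\le(i-\beta)_+ .
\]
To check the inequality, let $j\ge1$ and $i'=i-i_0$. If $\beta<1$, the terms after the first add up to $i'-\beta$. If $\beta\ge1$, they add up to at most $(i'-\beta)_+$, since $i'-1=(j-1)+\sum(i_l-1)$ and $s\mapsto(s-\beta+1)_+$ is superadditive on $[0,\infty)$. Then use the superadditivity of $(s-\beta)_+$.

Consequently
\begin{equation}\label{eq:inter}
\sJ\,\sT[\pa]=\sT[(v,\cR(\pa))]\,\sJ,\qquad\cR(0)=0 .
\end{equation}
Each entry of $I+\cR(\pa)$ is a polynomial in the normalized derivatives, with constants times non-negative powers of $\delta$ as coefficients. Outside the last column it is multiplied by $r^\theta(\cdot+v)/r^\theta$. Write $\cR(t\pa)=t\cR_1(\pa)+t^2\cR_2(\pa)+O(t^3)$. If the normalized derivatives are bounded by $K\le N$, then
\begin{equation}\label{eq:R}
|\cR|+|\cR_1|\le NK,\qquad|\cR-\cR_1|+|\cR_2|\le NK^2 .
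\end{equation}
This does not require $\mathrm{id}+v$ to be invertible, because $\theta\ge0$. The maps $\cR_1$ and $\cR_2$ are linear and quadratic in the normalized derivatives, so they can be summed over $\varrho$ in $\ell_2$ and $\ell_1$ respectively. Expanding \eqref{eq:inter} by \eqref{eq:alg} gives
\begin{equation}\label{eq:inter2}
\sJ\,\sN[\pa]=\sN[(v,\cR_1(\pa))]\,\sJ,\qquad\sJ\,\sQ[\pa]=\big(\sQ[(v,\cR_1(\pa))]+\cR_2(\pa)\big)\sJ .
\end{equation}
We fix $\eta$ so small that $|\cR(\pe_\delta)|\le1/2$, $|\cR((0,m_\delta))|\le1/2$, and $\|F_\delta\|_1\le1/6$ as a function of $(x,\delta)$. Then \eqref{eq:inter} for $\pe_\delta$ also holds with both operators $\sT$ inverted.

\emph{Step 2: H\"older continuity of the noise coefficients.} Let $\beta\ge1$. The normalized derivatives of $\pe_\delta$ are $\kappa$-H\"older in $(x,\delta)$ with constant $NK_1$. This is clear for $F_\delta/r$ and for $x$-derivatives of order at most $\beta$. By \eqref{eq:pairs} and Lemma \ref{lem:moll}, the others are $O(K_1\delta^\kappa)$ with gradient $O(K_1\delta^{\kappa-1})$, which gives the claim. The same applies to $\ps_\delta$. Only finitely many powers of $\delta$ occur in $\cR$. Hence, for some $\kappa'=\kappa'(\beta,\kappa)>0$,
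\[
|\cR(\pe_\delta)|_{\kappa'}\le NK_1,\qquad|\cR_1(\ps_\delta)|_{\kappa'}\le N,
\]
and Assumption \ref{asm:canon}(2) holds for $\cR(\pe_\delta)$ with second summand zero.

If $\beta<1$, then $\sigma=0$, and the argument applies to $\cR_1(\ps_\delta)$ and $\cR((0,m_\delta))$. The difference $\cR(\pe_\delta)-\cR((0,m_\delta))$ is bounded by $N\|F\|_1$. This is integrable by Assumption \ref{asm:reg}(4), so the difference serves as the second summand.

\emph{Step 3: the diffusion.} Let $\alpha=2$. In this step write $a,B$ for $\psi_n^2a^\delta,\psi_n^2B_\delta$, and $\varsigma=\sqrt a$. Apply $\nabla^i$ to $\frac12a^{jl}\partial_{jl}\phi+B^j\partial_j\phi$. Apart from the principal terms, we obtain terms of three kinds:
\[
\nabla a\,\nabla^{i+1}\phi,\qquad\nabla^la\,\nabla^{i+2-l}\phi\ \ (2\le l\le i),\qquad\nabla^lB\,\nabla^{i+1-l}\phi\ \ (1\le l\le i).
\]
In the last two kinds the coefficient is $O(\delta^{-(l-\beta)_+})$. Since $\beta>2$, they give bounded multiples of components of $\sJ(\phi,\phi^0)$. The same is true of the terms containing $\partial_\delta a$ and $\partial_\delta B$, which are $O(\delta^{\beta-1})$. For the first kind, symmetry of second derivatives gives
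\[
(\nabla a^{jl})\,\partial_{jl}\nabla^{i-1}\phi=2\sum_k(\nabla\varsigma^{lk})\,\varsigma^{jk}\partial_j\big(\partial_l\nabla^{i-1}\phi\big),
\]
with $j,l$ summed and $\nabla\varsigma$ bounded. Finally $|\varsigma|\le Nr$, so commuting with $r^{-\theta}$ produces only bounded multiples of the operators $\varsigma^{jk}\partial_j$ and bounded zero-order terms. Therefore
\[
\sJ\big(\tfrac12a^{ij}\partial_{ij}+B^i\partial_i\big)=\big(\tfrac12a^{ij}\partial_{ij}+\tilde B^i\partial_i+\tilde c\big)\sJ,\qquad|\tilde B^iy_i|\le N|\varsigma y|,\quad|\tilde c|\le N .
\]

\emph{Step 4: conclusion.} Apply $\sJ$ to the system of Lemma \ref{lem:smooth}. By \eqref{eq:inter}, \eqref{eq:inter2} and Step 3, $J$ solves \eqref{eq:canon} with the same vector fields and with $\ff=0$. Its matrices are $\tilde B$, $\cR_1(\ps_\delta)$, $\cR(\pe_\delta)$, $\cR(\pl_\delta)$, $\cR(\ph^{\delta,n})$ and, in place of $\fc$,
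\[
\tilde c+\cR_1(\pb_\delta)-\sum_\varrho\cR_2(\ps^\varrho_\delta)-\int_S(\cR-\cR_1)(\pe_\delta)d\pi^1+\int(\cR-\cR_1)(\ph^{\delta,n})d\pi^2 .
\]
This is bounded by \eqref{eq:R}. Also $|J_0|\le N(1+|r^{-\theta}\varphi|_\beta)$.

Given a compact interval in $(0,1)$, substitute $\delta=\delta_0+\delta_1\sin x_0$, chosen to have that interval as its range. We obtain a smooth system on $\bR^{d_1+1}$. It satisfies Assumption \ref{asm:canon} with $\kappa'$ and $N_1$ independent of $n$ and of the interval. Apply Proposition \ref{prop:sup} with $\lambda=0$ at points with $|x_0|\le2$. Then let the interval increase to $(0,1)$ and use monotone convergence.
\end{proof}

\subsection{Passage to the limit (Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main})}\label{s:limit}

\begin{proof}[Proof of existence for Theorem \ref{thm:main}]
Put $\bar W_n=W_n(1+|r^{-\theta}\varphi|_\beta)$. We claim that, for all $t$ and $\delta'<\delta$,
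\begin{equation}\label{eq:unif}
|r^{-\theta-\epsilon}(u^{\delta,n}_t-u^{\delta',n}_t)|_0\le N\bar W_n\delta^\beta,\qquad|r^{-\theta-\epsilon}u^{\delta,n}_t|_\beta\le N\bar W_n .
\end{equation}
The first bound follows from Lemma \ref{lem:jets} by integration in $\delta$. For integer $\beta$ the second is contained in that lemma.

Otherwise write $\beta=l+s$ with an integer $l$ and $0<s<1$. Let $\delta_j=2^j\delta$, up to the index for which $\delta_j\in[1/2,1)$, and put $\phi_j=u^{\delta_j,n}-u^{\delta_{j+1},n}$. On each unit ball,
\[
|\nabla^i\phi_j|\le N\bar W_nr^{\theta+\epsilon}\delta_j^{\beta-i}
\]
for $i=0$ and $i=\bar n$, and hence for all intermediate $i$ by interpolation. We sum over $j$ and use
\[
\sum_j\min(\delta_j^s,\,|x-y|\delta_j^{s-1})\le N|x-y|^s .
\]
The remaining term, at a scale in $[1/2,1)$, is bounded directly by Lemma \ref{lem:jets}. This proves \eqref{eq:unif}.

Fix $\delta$ and let $n<n'$. The difference $u^{\delta,n}-u^{\delta,n'}$ solves the unaugmented system with operator $\cA^{\delta,n}$, zero initial value and free term $\ff=(\cA^{\delta,n}-\cA^{\delta,n'})u^{\delta,n'}$. The two cutoffs agree for $|x|\le n$, so
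\[
|r^{-\theta-4}\ff|_0\le N|r^{-\theta-1}u^{\delta,n'}|_2\Big(\frac1n+\int_{Z^2\setminus Z^2_n}K_2^2\,d\pi^2\Big).
\]
By Lemma \ref{lem:jets} and Proposition \ref{prop:sup}, $u^{\delta,n}$ converges in probability in a weighted supremum norm, uniformly in $t$. Since $\bar n\ge3$, interpolation gives convergence of the first two derivatives. The limit $u^\delta$ solves the mollified system without cutoffs. By Fatou's lemma it satisfies \eqref{eq:unif} with $\liminf\bar W_n$ in place of $\bar W_n$, the limit inferior being taken along a suitable subsequence.

It follows that $r^{-\theta-\epsilon}u^\delta$ converges as $\delta\to0$ in $L^p(\Omega)$, uniformly in $t$, in every $\cC^{\beta'}$ with $\beta'<\beta$. The limit defines a field $u\in\fC$ that satisfies \eqref{eq:est} and has the stated time regularity.

Take $\beta'>\alpha$ and a sequence along which the convergence is almost sure. The pairs $\pe_\delta,\pe_\delta^*,\pl_\delta,\pb_\delta,\ph_\delta,\ps_\delta$ converge locally uniformly. So do $\nabla\ps_\delta,a^\delta,B_\delta$ if $\alpha=2$. The bounds \eqref{eq:dom} hold for the augmented pairs uniformly in $\delta$, with majorants $C(\langle H^k\rangle^\alpha+K_k^2)$. If $\alpha<1$, the gradient terms cancel for every $\delta$, because mollification preserves the linear identity in Assumption \ref{asm:canon}(4). Dominated convergence for ordinary and stochastic integrals now shows that $(u,1)$ solves \eqref{eq:canon}. By Lemma \ref{lem:reduce}, $u$ solves \eqref{eq:main}.
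\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
We check Assumption \ref{asm:drift}. The terms containing $\sigma$ occur only when $\alpha=2$. Then $\kappa=1$, and they are bounded in the required norms. By \eqref{eq:comp} with $\gamma=\alpha/2$, the norm of the integrand defining $(b^\circ,c^\circ,f^\circ)$ is at most $N(K_1+|H^1|_0^{\alpha/2})^2$. This is integrable.
\end{proof}

\subsection{Examples (Proof of Proposition \ref{prop:sharp})}

\begin{proof}
In all examples $d_2=1$, and data that are not mentioned vanish.

(1) Let $d_1=1$, $\theta=0$ and $0\ne\psi\in C_c^\infty((1,2))$. The equation $du=g^\varrho dw^\varrho$ has the solution $u_t=g^\varrho w^\varrho_t$, and $\sup_\varrho|w_t^\varrho|=\infty$ for $t>0$. The functions $g^\varrho=2^{-\varrho\beta}\psi(2^\varrho\cdot)$ have disjoint supports and the same top-order seminorm. So $|g|_\beta<\infty$, but $u_t\notin\cC^\beta_{loc}$. For $g^\varrho=\psi(\cdot-\varrho)$, all norms of $g$ are finite, but $u_t$ is unbounded.

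(2) Let $d_1=1$, $Z^1=\mathbf N$, $\pi^1(\{n\})=\nu_n=n^{-2}2^{n\alpha}$ and $H^1(n)=2^{-n}$. Let $L_t$ be the integral of $H^1$ against $q^1$ if $\alpha>1$, and against $p^1$ otherwise. Put
\[
h_t(x,n)=a_n\sin\big(2^n\pi(x+L_{t-})\big),\qquad a_n=2^{-n(\beta+\kappa+\alpha/2)}.
\]
The hypotheses hold with $K_1=N2^{-n\alpha/2}$. A shift by $2^{-n}$ changes the sign of $h(\cdot,n)$. Hence Lemma \ref{lem:IW} gives, for any solution in $\fC$,
\[
u_t(y-L_t)=-\sum_na_n\big(p^1((0,t]\times\{n\})+\nu_nt\big)\sin(2^n\pi y).
\]
The $n$-th coefficient is at least $tn^{-2}2^{-n(\beta+\kappa-\alpha/2)}$ in modulus. For a function in $\cC^\beta_{loc}$ it would be $O(2^{-n\beta})$. This is impossible when $\kappa<\alpha/2$.

When $\alpha=2$, the coefficient $\sigma$ alone causes the same loss. Take $d_1=2$, $\varphi=x_2$ and $\sigma_t=(1,G(x_1+w_t))$, where $G\in\cC^{\beta+\kappa}$ and $G'\notin\cC^\beta_{loc}$. Following the characteristics gives $u_t=x_2+w_tG(x_1+w_t)-tG'(x_1+w_t)$.

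(3) Let $d_1=2$, $\varphi=x_2$, $Z^2=\mathbf N$, $\pi^2(\{n\})=n^{-2}2^{n^2}$ and $H^2(x,n)=(0,2^{-n^2}\sin2^nx_1)$. All other hypotheses hold with $\alpha=\theta=1$. Uniqueness in the variable $x_2$, for each fixed $x_1$, forces
\[
u_t=x_2+t\sum_nn^{-2}\sin2^nx_1 .
\]
This function is not H\"older continuous.
\end{proof}

\section{Appendix}

Numbered references to \cite{LM} are to its arXiv version.

\subsection{Flows and the It\^o--Wentzell formula}

\begin{lemma}\label{lem:kunita}
Let $d\xi=b(\xi)dt+\sigma^\varrho(\xi)dw^\varrho+\int F(\xi_-)dq^1$, with predictable coefficients. Suppose that $\|b\|_1+\|\sigma\|_1+\|F\|_1+\int\|F\|_1^2d\pi^1$ is bounded and $[F]_1\le1/2$. Then $\xi$ has a version that is a flow of homeomorphisms, with $\xi$ and $\xi^{-1}$ c\`adl\`ag locally uniformly in space, and
\[
\bE\sup_{t\le T}|\xi_t(x)-\xi_t(y)|^q\le N(q)|x-y|^q\qquad\text{for every real }q .
\]
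Both $\xi_t$ and $\xi_t^{-1}$ are locally H\"older continuous of every order less than one, uniformly in $t$. They are smooth if the corresponding bounds hold in every norm $\|\cdot\|_s$.
\end{lemma}

\begin{proof}
Except for the H\"older continuity of the inverse, this is contained in \cite[Section 3]{Ku04}; see \cite[Theorem 2.1 and Section 3.1]{LMb} for adapted coefficients. Fix a ball and $\gamma\in(0,1)$, and take a net of mesh $2^{-5n}$ in the ball. By the negative moments and the Borel--Cantelli lemma, for large $n$, any two net points at distance at least $2^{-n}$ remain at distance at least $2^{-n(1+\gamma)}$. The $\frac12$-H\"older continuity of $\xi$ extends this, up to a constant, to all points.
\end{proof}

The next statement is the form of the It\^o--Wentzell formula \cite[Proposition 4.16]{LM} that we use. Finitely many further jumps of $u$ may be interlaced.

\begin{lemma}\label{lem:IW}
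Let $\xi$ be as above, with $\int\langle F\rangle^\alpha d\pi^1$ bounded. Let $\sigma=0$ if $\alpha<2$, and $b=\int F\,d\pi^1$ if $\alpha<1$. Let $u\in\fC$ satisfy $du=f\,dt+g^\varrho dw^\varrho+\int h\,dq^1$, where $f,g,h$ are continuous in $x$, and $g$ is continuously differentiable if $\alpha=2$. Suppose that on every ball, almost surely,
\begin{gather*}
\int_0^T\Big(|f|_0+|g|_0^2+\one_{\{2\}}(\alpha)|\nabla g|_0+\int|h|_0^2\,d\pi^1\Big)dt<\infty,\\
\sum_{t\le T}|\Delta u_t|_{\alpha\wedge1}|\Delta\xi_t|^{\alpha\wedge1}<\infty .
\end{gather*}
Then, with the right side evaluated at $\xi_-$ and gradient terms omitted if $\alpha<1$,
\begin{align*}
d\big(u(\xi)\big)&=\big(f+b^i\partial_iu+\tfrac12\sigma^{i\varrho}\sigma^{j\varrho}\partial_{ij}u+\sigma^{i\varrho}\partial_ig^\varrho\big)dt+\big(g^\varrho+\sigma^{i\varrho}\partial_iu\big)dw^\varrho\\
&\quad+\int\big((u+h)(\cdot+F)-u-h-F^i\partial_iu\big)d\pi^1dt+\int\big((u_-+h)(\cdot+F)-u_-\big)dq^1 .
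\end{align*}
\end{lemma}

The following is the case of \cite[Theorem 2.2]{LM} with $\alpha=2$, smooth coefficients and no second noise, written in our notation.

\begin{lemma}\label{lem:LM}
Consider the augmented system \eqref{eq:canon} with $\cA=0$, $\pl=0$ and $\ff=0$, started at a stopping time. Suppose that $\|\pe\|_0\le1/2$ and that $\|\ps\|_s+\|\pb\|_s+\|\pe\|_s+\int_S\|\pe\|_s^2d\pi^1$ is bounded for every $s$. If the initial value is $(\phi,1)$, with $r^{-\theta'}\phi\in\cC^s$ for every $s$, then there is a solution $(u,1)$ with $r^{-(\theta\vee\theta')-1}u\in D([0,T];\cC^s)$ for every $s$.
\end{lemma}

\subsection{Reduction to a net}

\begin{lemma}\label{lem:net}
Let $A(y)$ be c\`adl\`ag processes indexed by a fixed compact convex set. Suppose that, for some $\gamma\in(0,1]$ and $\Sigma\ge1$,
\[
\big\|\sup_t|A_t(y)-A_t(y')|\big\|_{L^q}\le N(q)\,\Sigma\,|y-y'|^\gamma\qquad\text{for all }q\ge2 .
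\]
Then $A$ has a version continuous in $y$. There is a deterministic set of at most $N\Sigma^{C}$ points such that, outside an event of probability $N/\Sigma$, every $A(y)$ is uniformly within $1$ of $A(y')$ for some $y'$ in this set. The exponent $C$ depends only on $\gamma$ and the dimension.
\end{lemma}

\begin{proof}
By Kolmogorov's theorem, the $\gamma/2$-H\"older seminorm has expectation at most $N\Sigma$. It exceeds $\Sigma^2$ with probability at most $N/\Sigma$. Take a net of mesh $\Sigma^{-4/\gamma}$.
\end{proof}

\subsection{Estimates in H\"older spaces}

The first lemma is contained in \cite[Lemmas 4.9 and 4.10]{LM}. The case of merely Lipschitz $v$ follows by approximation.

\begin{lemma}\label{lem:inverse}
Let $s>0$ and $\|v\|_s\le1/2$. Then $\tilde v=\mathrm{id}+v$ is invertible, and $v^*=\tilde v^{-1}-\mathrm{id}$ satisfies $\langle v^*\rangle\le N\langle v\rangle$ and $\|v^*\|_s\le N\|v\|_s$. Also $|r^{-\theta}\phi\circ\tilde v^{-1}|_s\le N|r^{-\theta}\phi|_s$. If in addition $|v|_0\le N_0$ and $\gamma\in(0,1]$, then
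\begin{equation}\label{eq:comp}
|r^{-\theta}(\phi\circ\tilde v^{-1}-\phi)|_s\le N|r^{-\theta}\phi|_{s+\gamma}\big(|v|_0^\gamma+\|v\|_s\big).
\end{equation}
\end{lemma}

The next result is due to Freidlin and to Phillips and Sarason; see \cite[Theorem 5.2.3]{SV}.

\begin{lemma}\label{lem:root}
If $a$ is a symmetric non-negative matrix field on $\bR^{d_1}$ with Lipschitz gradient, then $[\sqrt a]_1\le N(d_1)[\nabla a]_1^{1/2}$.
\end{lemma}

\begin{lemma}\label{lem:moll}
Let $\Phi\in C_c^\infty(\mathbb B)$ have integral $1$ and vanishing moments of orders $1,\dots,\bar n$. Put $\phi_\delta(x)=\int\phi(x-\delta y)\Phi(y)dy$. Let $0<s<\bar n$, and let $K$ be the top-order $\cC^s$ seminorm of $\phi$ on the unit ball around $x$. Then
\[
|\phi_\delta(x)-\phi(x)|\le NK\delta^s,\qquad|\partial_\delta^j\nabla^i\phi_\delta(x)|\le NK\delta^{s-i-j}\quad\text{if }j\ge1\text{ or }i\ge s .
\]
\end{lemma}

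\begin{proof}
Subtract the Taylor polynomial of $\phi$ at $x$ of degree less than $s$. It is unchanged by mollification and is annihilated by the indicated derivatives. Then differentiate the kernel.
\end{proof}

\end{document}
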